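\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{\Large The essential spectrum of curved quantum layers:
a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Krej\v{c}i\v{r}\'{\i}k and Lu showed that a layer about a complete
non-compact submanifold of Euclidean space has the essential spectrum of a
straight layer if the second fundamental form tends to zero and the
cross-section is transported in an asymptotically parallel way.
We give a short self-contained proof, valid in every dimension and
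codimension. One orthogonal projection replaces the study of geodesics and of
the injectivity radius of the submanifold, and one application of the
resolvent replaces the Weyl criterion for quadratic forms.
\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%

Let a quantum particle be confined by hard walls to a layer~$\Omega$,
obtained by carrying a bounded cross-section $\omega\subset\Real^m$ along an
$n$-dimensional submanifold~$\Sigma$ of $\Real^{n+m}$.
Its Hamiltonian~$H$ is the Dirichlet Laplacian of~$\Omega$, and the energies
at which it can propagate lie in the essential spectrum of~$H$.
Strips, tubes and layers about surfaces, which model nanostructures,
are the cases with $n+m\leq 3$.

For the straight layer $\Real^n\times\omega$, the spectrum is the half-line
starting at the lowest Dirichlet eigenvalue~$E_1$ of~$\omega$.
If the bending of~$\Sigma$ and the twisting of~$\omega$ die out at infinity,
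one therefore expects
\begin{equation}\label{goal}
  \ess(H)=[E_1,\infty)\,.
\end{equation}
Krej\v{c}i\v{r}\'{\i}k and Lu~\cite{KL} proved this with no hypothesis on
the derivatives of the curvature.
The purpose of this note is to obtain their results by simpler means.

\subsection{Previous proofs and the present strategy}

The lower bound $\inf\ess(H)\geq E_1$ was established for surfaces
in~\cite{DEK,CEK} and in higher dimensions in~\cite{LL}.
For curves, \eqref{goal} is due to~\cite{KK,CDFK};
see \cite[Sec.~8.6]{K} for a recent account of tubes.
The hard part of the general case is to show that no energy above~$E_1$ is
missing from the spectrum. This involves two tasks:
\begin{enumerate}
\item[(i)] to find large, almost Euclidean charts in~$\Sigma$;
\item[(ii)] to pass from wave packets in these charts to the spectrum
without differentiating the metric.
\end{enumerate}

\paragraph{\emph{Ad} (i).}
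In~\cite{KL} the charts come from the exponential map of~$\Sigma$.
Conjugate points are excluded by comparison geometry and short geodesic loops
by a total-curvature inequality. A continuity argument for graph functions
then controls the metric.
We omit all three steps by using a different exponential map, that of the
\emph{flat} metric which~$\Sigma$ inherits from its projection onto one
tangent plane. This map is a right inverse of the projection, so its
injectivity needs no estimate.
That a bound on the second fundamental form gives graph charts of definite
size is well known (Langer~\cite{Langer}, Breuning~\cite{Breuning}), and the
lifting of rays that we use is the idea behind Hadamard's global inverse
function theorem~\cite{Hadamard}.

\paragraph{\emph{Ad} (ii).}
The papers \cite{KK,CDFK,KL} use a Weyl criterion in the dual of the form
domain, which \cite{KL} credits to Iftimie (see~\cite{DDI}) and derives from
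the spectral theorem.
We keep their wave packets~$\psi$ and their idea of estimating forms rather
than operators. However, we test~$\psi$ against the single function
$(H-\lambda)^{-1}\psi$, and one line of computation gives the result.
This line amounts to the only implication of the criterion that is needed.
Pairings with resolvents also underlie the general criteria of Charalambous
and Lu~\cite{CL1,CL2}.
Weak convergence of the packets is unnecessary, because a half-line has no
isolated points. We also compare the layer with a straight one directly,
so the spectrum of~$\Sigma$ itself never enters.

\medskip
For the lower bound we use the Poincar\'e inequality on the fibres,
as in \cite{DEK,LL,KL}. Since it holds without any cut-off, it can be applied
to a singular sequence as it stands, and neither a Persson-type theorem nor
Neumann bracketing is required.

\subsection{The setting and the results}

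Let $n,m\geq1$ and $N:=n+m$. The cross-section $\omega\subset\Real^m$ is a
bounded domain with arbitrary boundary.
Let $(\Sigma,g)$ be a connected, complete, non-compact $n$-dimensional
manifold with an isometric $C^2$ immersion $X:\Sigma\to\Real^N$.
We denote the second fundamental form by~$\II$ and put
$$
  \kappa(x):=\max\big\{|\II(w,w')| :\ w,w'\in T_x\Sigma,\ |w|=|w'|=1\big\}\,.
$$
The manifold is \emph{asymptotically flat} if $\kappa\to0$ at infinity.
We write $B_y(R)$ for metric balls in~$\Sigma$ and~$D_r$ for the ball of
radius~$r$ about the origin of~$\Real^n$.

A \emph{layer} is a fibre bundle $\pi:\Omega\to\Sigma$ with fibre~$\omega$,
equipped with a Riemannian metric~$G$. It suffices that~$G$ be measurable,
with $G$ and~$G^{-1}$ locally bounded.
The Hamiltonian $H=-\Delta_G$ is the self-adjoint operator in $L^2(\Omega)$
associated with the form
$$
  h[\psi]:=\int_\Omega|\nabla\psi|^2\,,\qquad \psi\in H_0^1(\Omega)\,,
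$$
where $H_0^1(\Omega)$ is the closure of $C_0^1(\Omega)$ in the norm
$(h[\psi]+\|\psi\|^2)^{1/2}$.
Let $G_0:=g+du^2$ be the product metric of $\Sigma\times\omega$.

\begin{definition}\label{def.local}
The metric~$G$ is a \emph{local deformation} of~$G_0$ if there are balls
$B_j=B_{y_j}(R_j)$ with $R_j\to\infty$ and trivialisations
$\pi^{-1}(B_j)\cong B_j\times\omega$ in which the essential supremum of
$|G-G_0|_{G_0}$ tends to zero as $j\to\infty$.
\end{definition}

\begin{definition}\label{def.immersed}
A layer is \emph{immersed} if it is an open subset of the normal bundle
$T^\perp\Sigma$, contained in $\{(x,v):|v|<a\}$ for some $a>0$, such that
each fibre~$\Omega_x$ is congruent to~$\omega$, the map $p(x,v):=X(x)+v$ is
an immersion on~$\Omega$, and~$G$ is the pull-back of the Euclidean metric
by~$p$.
\end{definition}

\begin{definition}\label{def.flat}
An immersed layer is \emph{asymptotically flat} if~$\Sigma$ is, and if there
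are balls $B_j=B_{y_j}(R_j)$ with $R_j\to\infty$, each carrying an
orthonormal normal frame $f_1,\dots,f_m$, such that
$$
  \Omega_x=\Big\{\sum_\alpha u_\alpha f_\alpha(x):u\in\omega\Big\}
  \quad\text{for } x\in B_j\,,
  \qquad
  \lim_{j\to\infty}\,\sup_{B_j}\,\max_\alpha|\nabla^\perp f_\alpha|=0\,.
$$
\end{definition}

These are the definitions of~\cite{KL}, except that we drop the conditions
imposed there on the position, the disjointness and the intrinsic geometry of
the balls. The following statements thus contain Theorems~1--3 of~\cite{KL}.

\begin{Theorem}\label{thm.lower}
For an immersed layer over an asymptotically flat~$\Sigma$, one has
$\ess(H)\subset[E_1,\infty)$.
\end{Theorem}

\begin{Theorem}\label{thm.upper}
If~$\Sigma$ is asymptotically flat and~$G$ is a local deformation of~$G_0$,
then $\ess(H)\supset[E_1,\infty)$.
\end{Theorem}

\begin{Theorem}\label{thm.main}
For an asymptotically flat immersed layer, $\ess(H)=[E_1,\infty)$.
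\end{Theorem}

\subsection{The plan of the paper}

Section~\ref{Sec.pre} contains the geometry and Section~\ref{Sec.proofs} the
proofs of the three theorems.
Appendix~\ref{App} is needed only if~$p$ degenerates on~$\partial\Omega$,
a borderline case which Definition~\ref{def.immersed} allows.

%----------------------%
\section{Preliminaries}\label{Sec.pre}
%----------------------%

We regard the tangent spaces of~$\Sigma$ as subspaces of~$\Real^N$.
For a normal vector~$v$, the shape operator~$S_v$ is defined by
$\langle S_vw,w'\rangle=\langle\II(w,w'),v\rangle$, so that
$\|S_v\|\leq\kappa|v|$.
Let $P(x)$ be the orthogonal projection of~$\Real^N$ onto $T_x\Sigma$.
Differentiating $PY=Y$ for a tangent field~$Y$ and $P\nu=0$ for a normal
field~$\nu$ gives $(\partial_wP)Y=\II(w,Y)$ and $(\partial_wP)\nu=S_\nu w$.
The first vector is normal and the second is tangent, whence
\begin{equation}\label{dP}
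  \|\partial_wP\|\leq\kappa\,|w|\,.
\end{equation}

\begin{Lemma}\label{lem.chart}
Suppose that $\kappa\leq\delta/R$ on $B:=B_y(R)$, where $0\leq\delta<1$.
Then there is a diffeomorphism~$F$ from an open subset of~$B$ onto
$D_{(1-\delta)R}$ such that, for all tangent vectors~$w$,
\begin{equation}\label{dF}
  (1-\delta)\,|w|\leq|dF(w)|\leq|w|\,.
\end{equation}
\end{Lemma}

\begin{proof}
Define $F:B\to T_y\Sigma\cong\Real^n$ by $F(x):=P(y)\big(X(x)-X(y)\big)$.
Integrating~\eqref{dP} along paths from~$y$ of length less than~$R$, we get
$\|P(x)-P(y)\|\leq\delta$ on~$B$.
For $w\in T_x\Sigma$ we have $dF(w)=P(y)w$ and $w=P(x)w$, so~\eqref{dF} holds
on all of~$B$.

Thus~$F$ is a local diffeomorphism. Let~$g_F$ be the flat metric on~$B$ which
is Euclidean in the local coordinates~$F$.
By~\eqref{dF}, a $g_F$-geodesic from~$y$ of $g_F$-length $\ell<(1-\delta)R$
has $g$-length at most $\ell/(1-\delta)<R$.
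It therefore stays in a closed ball inside~$B$, which is compact
because~$\Sigma$ is complete, and so it can be continued.
Hence the exponential map of~$g_F$ at~$y$ is defined on $D_{(1-\delta)R}$.
Since~$F$ sends $g_F$-geodesics to straight lines and $dF_y$ is the identity,
$F\circ\exp=\mathrm{id}$.
So $\exp$ is a diffeomorphism onto an open subset of~$B$, with inverse~$F$.
\end{proof}

If~$\Sigma$ is asymptotically flat, we may and do assume that the balls of
Definitions~\ref{def.local} and~\ref{def.flat} satisfy
\begin{equation}\label{far}
  \sup_{B_j}\kappa\to0\qquad\text{as } j\to\infty\,.
\end{equation}
Indeed, fix $o\in\Sigma$ and a point at distance $R_j/2$ from~$y_j$.
Either this point or~$y_j$ is at distance at least $R_j/4$ from~$o$,
and we replace~$B_j$ by the ball of radius $R_j/8$ about it.

Finally, consider an immersed layer. Any local orthonormal normal frame
defines Fermi coordinates $(x,u)$ by $v=\sum_\alpha u_\alpha f_\alpha(x)$.
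For $w\in T_x\Sigma$ and $\zeta\in\Real^m$,
\begin{equation}\label{dp}
  dp(w,\zeta)=(I-S_v)\,w
  +\sum_\alpha\big(u_\alpha\nabla^\perp_wf_\alpha+\zeta_\alpha f_\alpha\big)\,.
\end{equation}
The first term is tangent and the sum is normal, so~$dp$ is block triangular.
Consequently, the volume element of~$G$ is $J\,dx\,dv$, where~$dx$ is the
volume element of~$g$, $dv$~is the Lebesgue measure of the fibre, and
$J=|\det(I-S_v)|$.
Moreover, $p$~is isometric on each fibre, so the gradient~$\nabla_v\psi$ along
the fibre satisfies $|\nabla_v\psi|\leq|\nabla\psi|$.

%---------------%
\section{Proofs}\label{Sec.proofs}
%---------------%

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product
of $L^2(\Omega)$, and we use two textbook facts.
\emph{Rellich's theorem}: if~$L$ is a compact subset of a Riemannian
manifold~$M$ without boundary, the restriction $H_0^1(M)\to L^2(L)$ is compact.
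\emph{Weyl's classical criterion} \cite[Sec.~7.4]{Weidmann}:
if $\lambda\in\ess(H)$, there are unit vectors~$\psi_j$ in the domain of~$H$
with $\psi_j\to0$ weakly and $\|(H-\lambda)\psi_j\|\to0$.

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Given $\eps\in(0,1)$, choose a ball $K\subset\Sigma$ outside which
$a\kappa\leq\eps$, so that $(1-\eps)^n\leq J\leq(1+\eps)^n$ over
$\Sigma\setminus K$.
For $\psi\in C_0^1(\Omega)$ and $x\notin K$, the Poincar\'e inequality
in~$\Omega_x$ gives
$$
  \int_{\Omega_x}|\nabla\psi|^2J\,dv
  \geq(1-\eps)^nE_1\int_{\Omega_x}|\psi|^2\,dv
  \geq c_\eps\int_{\Omega_x}|\psi|^2J\,dv\,,
  \qquad
  c_\eps:=\Big(\frac{1-\eps}{1+\eps}\Big)^{n}E_1\,.
$$
We integrate over $x\notin K$ and put $V:=\pi^{-1}(K)$. By density,
\begin{equation}\label{lower}
  h[\psi]\geq c_\eps\big(\|\psi\|^2-\|\psi\|_{L^2(V)}^2\big)
  \qquad\text{for all }\psi\in H_0^1(\Omega)\,.
\end{equation}

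The restriction $H_0^1(\Omega)\to L^2(V)$ is compact.
If~$p$ is an immersion on the closure of~$\Omega$, for instance if
$a\sup\kappa<1$, this is Rellich's theorem applied after extension by zero.
In general it follows from Lemma~\ref{lem.compact} below:
$V$~has finite volume because $J\leq(1+a\kappa)^n$ is bounded over~$K$.

Now let $\lambda\in\ess(H)$ and take~$\psi_j$ from Weyl's criterion.
Then $h[\psi_j]\to\lambda$, so the sequence is bounded in $H_0^1(\Omega)$.
As it tends to zero weakly, compactness gives $\|\psi_j\|_{L^2(V)}\to0$.
Thus~\eqref{lower} yields $\lambda\geq c_\eps$, and $c_\eps\to E_1$ as
$\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.upper}]
It is enough to show that $[E_1,\infty)\subset\sigma(H)$, since non-isolated
points of the spectrum are essential.
Suppose that $\lambda=E_1+k^2$, with $k\geq0$, is not in $\sigma(H)$.
Let $r\geq2$. All constants below, including those implied by $O(\cdot)$,
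are independent of~$r$.

By~\eqref{far}, Lemma~\ref{lem.chart} applies to $B_{y_j}(2r)\subset B_j$ for
all large~$j$, with $\delta\to0$ as $j\to\infty$.
Together with the trivialisation of Definition~\ref{def.local}, it identifies
a part of~$\Omega$ with $Z:=D_r\times\omega$, and there~$G$ tends uniformly to
the Euclidean metric as $j\to\infty$.
Fix~$j$ so large that $\rho:=(\det G)^{1/2}$ and $A:=\rho\,G^{-1}$ satisfy
\begin{equation}\label{close}
  |\rho-1|+\|A-I\|\leq1/r\qquad\text{almost everywhere in }Z\,.
\end{equation}
On~$Z$, the symbols $\nabla$, $\Delta$, integrals and norms are Euclidean.

Let~$\chi$ be a normalised Dirichlet eigenfunction of~$\omega$ for~$E_1$, and
fix a real $\eta\in C_0^\infty(D_1)$ of unit $L^2$ norm. The wave packet
$$
  \psi(x,u):=r^{-n/2}\,\eta(x/r)\,e^{ikx_1}\chi(u)
$$
belongs to $H_0^1(Z)\subset H_0^1(\Omega)$. Direct differentiation gives
\begin{equation}\label{packet}
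\begin{gathered}
  \|\psi\|_{L^2(Z)}=1\,,\qquad
  \|\nabla\psi\|_{L^2(Z)}^2=\lambda+r^{-2}\|\nabla\eta\|_{L^2}^2\,,\\
  \|(\Delta+\lambda)\psi\|_{L^2(Z)}
  \leq r^{-2}\|\Delta\eta\|_{L^2}+2kr^{-1}\|\partial_1\eta\|_{L^2}\,.
\end{gathered}
\end{equation}
In particular, $\frac12\leq\|\psi\|^2\leq\frac32$ by~\eqref{close}.

Put $\phi:=(H-\lambda)^{-1}\psi$.
Then $\|\phi\|\leq C$ and $h[\phi]=\lambda\|\phi\|^2+(\phi,\psi)\leq C$,
so $\|\phi\|_{H^1(Z)}\leq C$ by~\eqref{close}.
Using \eqref{close} and~\eqref{packet}, we obtain
$$
  \tfrac12\leq\big((H-\lambda)\phi,\psi\big)
  =\int_Z\big(\nabla\bar\phi\cdot A\nabla\psi-\lambda\rho\,\bar\phi\,\psi\big)
  =-\int_Z\bar\phi\,(\Delta+\lambda)\psi+O(1/r)
  =O(1/r)\,.
$$
In the middle step we replaced $A$ and~$\rho$ by $I$ and~$1$ and then
integrated by parts.
This integration by parts is valid for $\phi\in C_0^1(\Omega)$,
because~$\psi$ has compact support in~$x$ and~$\phi$ has compact support in
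each fibre. It extends to $\phi\in H_0^1(\Omega)$ by density.
Letting $r\to\infty$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Trivialise the layer over~$B_j$ by the frame of Definition~\ref{def.flat}.
The map $(w,\zeta)\mapsto w+\sum_\alpha\zeta_\alpha f_\alpha$ is an isometry
from~$G_0$ to the Euclidean metric.
By~\eqref{dp}, $dp$~differs from it in norm by at most
$a\kappa+a\sum_\alpha|\nabla^\perp f_\alpha|$.
By~\eqref{far} and Definition~\ref{def.flat}, the supremum of this quantity
over~$B_j$ tends to zero.
Hence~$G$ is a local deformation of~$G_0$, and Theorems~\ref{thm.lower}
and~\ref{thm.upper} both apply.
\end{proof}

\begin{Remark}
As in~\cite{KL}, no hypothesis on frames is needed for the round tube
$\Omega=\{|v|<a\}$ over an asymptotically flat~$\Sigma$.
Choose balls with $R_j\to\infty$ and $\delta_j:=R_j\sup_{B_j}\kappa\to0$,
and an orthonormal basis $(e_\alpha)$ of the normal space at~$y_j$.
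By~\eqref{dP}, the normal fields $(I-P(x))e_\alpha$ lie within~$\delta_j$
of~$e_\alpha$ on~$B_j$, and their derivatives are bounded by~$\kappa$.
The Gram--Schmidt process is a smooth map near orthonormal frames, so it
produces a frame with $|\nabla^\perp f_\alpha|\leq C\kappa$,
as Definition~\ref{def.flat} requires.
\end{Remark}

\appendix
%----------------------------------------%
\section{Compactness on immersed domains}\label{App}
%----------------------------------------%

For open subsets of~$\Real^N$, the following lemma and its proof are
standard. We reduce the immersed case to the Euclidean one by summing over
the sheets. The only further input is the Gagliardo--Nirenberg inequality
\cite[Sec.~5.6.1]{Evans},
$$
  \|\Psi\|_{L^{N/(N-1)}}\leq c_N\|\nabla\Psi\|_{L^1}
  \qquad\text{for }\Psi\in C_0^1(\Real^N),\ N\geq2\,.
$$

\begin{Lemma}\label{lem.compact}
Let $N\geq2$, let $p:\Omega\to\Real^N$ be a local isometry from an
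$N$-dimensional Riemannian manifold, and let $V\subset\Omega$ be open and of
finite volume.
Then the restriction $H_0^1(\Omega)\to L^2(V)$ is compact.
\end{Lemma}

\begin{proof}
For $\psi\in C_0^1(\Omega)$, set $\Psi(z):=\sum_{p(q)=z}|\psi(q)|^2$.
A partition of unity subordinate to sets on which~$p$ is injective shows that
$\Psi\in C_0^1(\Real^N)$ and that
$\|\nabla\Psi\|_{L^1}\leq2\int_\Omega|\psi||\nabla\psi|
\leq h[\psi]+\|\psi\|^2$.
For open $W\subset V$ the volumes satisfy $|p(W)|\leq|W|$, so H\"older's
inequality gives
$$
  \int_W|\psi|^2\leq\int_{p(W)}\Psi
  \leq|W|^{1/N}\,\|\Psi\|_{L^{N/(N-1)}}
  \leq c_N\,|W|^{1/N}\big(h[\psi]+\|\psi\|^2\big)\,.
$$
By density, the resulting bound holds on $H_0^1(\Omega)$.
Take $W=V\setminus L$, with $L\subset V$ compact and $|V\setminus L|\to0$.
The restriction to~$V$ is then the norm limit of the restrictions to~$L$,
which are compact by Rellich's theorem.
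\end{proof}

\end{document}
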